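\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,geometry}
\usepackage[T1]{fontenc}

\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}
\newtheorem*{TheoD}{Theorem D}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\def\pb{{\mathbb{P}}}
\def\rl{{\mathbb{R}}}
\def\ZZ{{\mathbb{Z}}}
\def\tp{\tilde{p}}
\def\tphi{\tilde{\varphi}}
\def\tpsi{\tilde{\psi}}

\begin{document}

\baselineskip=17pt

\title[A short proof of the Baxter-Spitzer factorization]{A short proof of the Baxter-Spitzer factorization for autoregressive chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donnart and Simon have shown that the persistence probabilities of an autoregressive chain of order one, with positive drift and continuous innovations, satisfy a Baxter-Spitzer factorization. We prove this in a few lines, by splitting a geometrically weighted walk at its minimum. For negative drifts, the same splitting gives the Van Dantzig factorization. Their log-convexity and log-concavity results both follow from one induction on a determinant of order two. We also compute the weights of the factorization, which confirms their conjecture on infinite divisibility.
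\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $X, X_1, X_2,\ldots$ be i.i.d. real random variables and let $\theta \neq 0$ be a real number. The autoregressive chain with drift $\theta$ and innovations $\{X_n\}_{n\ge 1}$ starts from $Z_0 = 0$ and is given by
$$Z_n\, =\, \theta Z_{n-1} + X_n\, =\, X_n + \theta X_{n-1} + \cdots + \theta^{n-1} X_1, \qquad n\ge 1.$$
With the notation of Donnart and Simon \cite{DS}, let $T_\theta = \inf\{n\ge 0,\; Z_{n+1} < 0\}$ and
$$p_n(\theta)\, =\, \pb[T_\theta \ge n]\, =\, \pb[Z_1\ge 0,\ldots, Z_n\ge 0], \qquad q_n(\theta)\, =\, \pb[T_\theta = n].$$
Since $p_0(\theta) = 1$ and $q_n(\theta) = p_n(\theta) - p_{n+1}(\theta),$ the series $\varphi_\theta(z) = \sum_{n\ge 0} p_n(\theta) z^n$ and $\psi_\theta(z) = \sum_{n\ge 0} q_n(\theta) z^n$ satisfy
\begin{equation}
\label{Link}
(1-z)\,\varphi_\theta(z)\, =\, 1 - z\,\psi_\theta(z), \qquad \vert z\vert < 1.
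\end{equation}
A tilde on any of these quantities means that the innovations $X_n$ are replaced by $-X_n.$ The decay of the persistence probabilities $p_n(\theta)$ is studied in \cite{AMZ, HKW, MS}. The present note deals with the exact results of \cite{DS}, the principal one being the following.

\begin{TheoA}[Donnart-Simon]
If $\theta > 0$ and the law of $X$ is atomless, then
$$\varphi_\theta(z)\, =\, \frac{1}{1 - z\,\tpsi_{1/\theta}(z)}, \qquad \vert z\vert < 1.$$
\end{TheoA}

By \eqref{Link}, this is the Baxter-Spitzer factorization $\varphi_\theta(z)\,\tphi_{1/\theta}(z) = 1/(1-z),$ that is
\begin{equation}
\label{Sum}
\sum_{k=0}^n \tp_k(1/\theta)\, p_{n-k}(\theta)\, =\, 1, \qquad n\ge 0.
\end{equation}
For symmetric innovations, \eqref{Sum} is due to Alsmeyer, Bostan, Raschel and Simon \cite{ABKS}. Their argument is adapted to the general case in \cite{DS}. It removes the innovations one by one from a multiple integral and arrives at a recurrence which telescopes. We know of no other proof for $\theta\neq 1.$

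Our proof needs neither integral nor recurrence: the $k$-th term in \eqref{Sum} is the probability that the sequence $\{\theta^{-j} Z_j\}_{0\le j\le n}$ is minimal at $j = k.$ For $\theta = 1,$ this is the classical decomposition of a random walk at its extremum - see \cite{SA}, Chapter XII.8 in \cite{Feller}, or Section 2 in \cite{DDG}. The rescaling by $\theta^{-j}$ is also standard - see e.g. Section 2 in \cite{MS} - and time reversal is the basis of the duality for stochastic recursions in \cite{AS}. What we add is the observation that the decomposition survives the rescaling. Although the increments are no longer identically distributed, the two pieces of the path are, up to positive factors, autoregressive chains with drifts $1/\theta$ and $\theta.$

\medskip

The two other theorems of \cite{DS} can be shortened as well. A non-negative sequence $\{u_n\}_{n\ge 0}$ is called log-convex if $u_n u_{n+2}\ge u_{n+1}^2$ for all $n\ge 0,$ and log-concave if the reverse inequalities hold.

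\begin{TheoB}[Donnart-Simon]
If $\theta > 0$ and $X$ has a log-concave density, then $\{q_n(\theta)\}_{n\ge 0}$ is log-convex.
\end{TheoB}

The proof in \cite{DS} combines a monotonicity lemma with the stochastic ordering of a sequence of auxiliary measures, after a reduction to positive densities. We keep only the computation behind that lemma and iterate it. This is an instance of the composition formula of total positivity, whose use for first passage times goes back to Karlin \cite{Karlin}. See \cite{ASS, Shan} for related results on discrete state spaces.

\medskip

For $\theta < 0,$ the counterpart of Theorem A is the Van Dantzig factorization
\begin{equation}
\label{VD}
\varphi_\theta(z)\,\varphi_{1/\theta}(-z)\, =\, 1, \qquad \vert z\vert < 1,
\end{equation}
obtained in \cite{ABKS} by another recurrence. We will derive it from the same splitting as \eqref{Sum}. To state its consequences, define the weights $a_n(\theta)$ by the expansion
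\begin{equation}
\label{Exp}
\varphi_\theta(z)\, =\, \exp\Big[\sum_{n\ge 1} \frac{a_n(\theta)}{n}\, z^n\Big]
\end{equation}
near $z = 0,$ and set $\rho = \pb[X\ge 0].$ We call a drift $\theta$ \emph{degenerate} if $p_n(\theta) = 1$ for all $n\ge 0.$

\begin{TheoC}[after Donnart-Simon]
Let $\theta < 0$ and let the law of $X$ be atomless.
\begin{itemize}
\item[(a)] If the drift $\max(\theta, 1/\theta)$ is not degenerate, then $a_n(\theta)\to 0$ and \eqref{Exp} holds on $[-1,1].$
\item[(b)] If $\theta\in (-1,0)$ and $\rho > 0,$ then $a_2(\theta) = -a_2(1/\theta) > 0.$
\item[(c)] The sequence $\{p_n(\theta)\}_{n\ge 0}$ is not log-convex, unless $p_n(\theta) = \rho^n$ for all $n\ge 1.$
\item[(d)] If $X$ has a log-convex density on $(0,\infty),$ then $\{q_n(\theta)\}_{n\ge 0}$ is log-concave.
\end{itemize}
\end{TheoC}

In \cite{DS} the problem is first reduced to $\rho = 1$ and the drift $\theta$ is assumed to be non-degenerate, which rules out the exception in (c). The hypothesis in (a) differs from theirs only when $\theta < -1,$ and Remark \ref{Fix} below shows that this change is necessary.

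\medskip

Our last result is a complement, not used in the other proofs. It is the autoregressive version of the formula $a_n(1) = \pb[Z_n\ge 0]$ for random walks \cite{Spitzer}, and its second part is conjectured in \cite{DS}.

\begin{TheoD}
For $0 < \vert\theta\vert < 1,$ for any law of $X$ and for every $n\ge 1,$ one has
$$a_n(\theta)\, =\, \pb\big[X_k + \theta X_{k-1} + \cdots + \theta^{n-1} X_{k-n+1}\ge 0\;\;\mbox{for all $k = 1,\ldots, n$}\big],$$
where the indices are read modulo $n.$ If $\theta\in [-1,0)$ is not degenerate and the law of $X$ is atomless, then the distribution $\{p_n(\theta)/\varphi_\theta(1)\}_{n\ge 0}$ is infinitely divisible.
\end{TheoD}

None of the proofs below relies on a result from \cite{ABKS} or \cite{DS}.

\section{The case of a positive drift}

\subsection{Proof of Theorem A}
\label{PfA}
Fix $n\ge 0$ and set
$$S_0\, =\, 0, \qquad S_j\, =\, \theta^{-1} X_1 + \cdots + \theta^{-j} X_j, \quad 1\le j\le n.$$
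These random variables are a.s. distinct, since each difference $S_j - S_k$ with $j > k$ is a sum of independent atomless terms. Hence, almost surely, exactly one of the events
$$E_k\, =\, \{S_j\ge S_k\;\;\mbox{for all $j = 0,\ldots, n$}\}, \qquad k = 0,\ldots, n,$$
occurs. Now
\begin{align}
\theta^{j}(S_j - S_k)\, & =\, X_j + \theta X_{j-1} + \cdots + \theta^{j-k-1} X_{k+1} && \mbox{for $j > k,$}\label{After}\\
\theta^{j+1}(S_j - S_k)\, & =\, -X_{j+1} - \theta^{-1} X_{j+2} - \cdots - \theta^{-(k-j-1)} X_k && \mbox{for $j < k.$}\label{Before}
\end{align}
The right-hand side of \eqref{After} is the value at time $j-k$ of the chain with drift $\theta$ and innovations $X_{k+1},\ldots, X_n.$ That of \eqref{Before} is the value at time $k-j$ of the chain with drift $1/\theta$ and innovations $-X_k,\ldots, -X_1.$ These two chains are independent and, as $\theta > 0,$ the event $E_k$ says that both stay non-negative. Therefore
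$$\pb[E_k]\, =\, \tp_k(1/\theta)\, p_{n-k}(\theta).$$
Summing over $k$ gives \eqref{Sum}. In terms of series this reads $\varphi_\theta(z)\,(1-z)\,\tphi_{1/\theta}(z) = 1,$ and $(1-z)\,\tphi_{1/\theta}(z) = 1 - z\,\tpsi_{1/\theta}(z)$ by \eqref{Link}. \qed

\begin{Rem}
(a) The absence of atoms was only used to exclude ties. By \eqref{After}, it suffices that $\pb[Z_m = 0] = 0$ for all $m\ge 1.$ For instance, Theorem A holds for Rademacher innovations and every positive rational $\theta\neq 1,$ because a polynomial with coefficients $\pm 1$ has no rational root other than $\pm 1.$

\medskip

(b) Splitting at the first time when the minimum is reached shows that \eqref{Sum} is true for every law of $X,$ provided that $\tp_k(1/\theta)$ is defined with strict inequalities.
\end{Rem}

\subsection{Proof of Theorem B}
\label{PfB}
Let $f$ be the density of $X.$ For $x\ge 0,$ let $g_n(x)$ be the probability that $T_\theta = n$ when the chain starts from $x.$ Then $q_n(\theta) = g_n(0)$ and, by the Markov property,
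$$g_0(x)\, =\, \pb[X < -\theta x], \qquad g_{n+1}(x)\, =\, \int_0^\infty f(u-\theta x)\, g_n(u)\, du.$$
Introduce the determinants
\begin{align*}
D_n(x,y)\, & =\, g_n(x)\, g_{n+1}(y) - g_{n+1}(x)\, g_n(y),\\
\Delta(x,y;u,v)\, & =\, f(u-\theta x)\, f(v-\theta y) - f(v-\theta x)\, f(u-\theta y).
\end{align*}
The recursion for $g_n$ gives
\begin{equation}
\label{Hankel}
q_n(\theta)\, q_{n+2}(\theta) - q_{n+1}(\theta)^2\, =\, \int_0^\infty f(v)\, D_n(0,v)\, dv
\end{equation}
and, since $D_n$ is antisymmetric,
\begin{equation}
\label{Step}
\begin{aligned}
D_{n+1}(x,y)\, & =\, \int_0^\infty\!\!\int_0^\infty f(u-\theta x)\, f(v-\theta y)\, D_n(u,v)\, du\, dv\\
& =\, \iint_{0<u<v} \Delta(x,y;u,v)\, D_n(u,v)\, du\, dv.
\end{aligned}
\end{equation}
All these integrals converge absolutely because $0\le g_n\le 1.$

Let $0\le x\le y$ and $u\le v.$ The points $u-\theta x$ and $v-\theta y$ lie in the interval $[u-\theta y, v-\theta x]$ and have the same sum as its endpoints, so that $\Delta(x,y;u,v)\ge 0$ by log-concavity. Writing $g_0(x) = \int_{-\infty}^0 f(u-\theta x)\, du,$ we get
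$$D_0(x,y)\, =\, \iint_{u<0<v} \Delta(x,y;u,v)\, g_0(v)\, du\, dv\, \ge\, 0.$$
By \eqref{Step} and induction, $D_n(x,y)\ge 0$ for all $n\ge 0$ and $0\le x\le y.$ The result follows from \eqref{Hankel}. \qed

\section{The case of a negative drift}

\subsection{Proof of the factorization (\ref{VD})}
Let $\theta < 0,$ let the law of $X$ be atomless and fix $n\ge 1.$ With $S_0,\ldots, S_n$ as in Paragraph \ref{PfA}, consider the events
$$F_k\, =\, \{\theta^j(S_j - S_k)\ge 0\;\;\mbox{for all $j = 0,\ldots, n$}\}, \qquad k = 0,\ldots, n.$$
The formulas \eqref{After} and \eqref{Before} are still valid. Dividing \eqref{Before} by $\theta$ now reverses the sign of the innovations, whence $\pb[F_k] = p_k(1/\theta)\, p_{n-k}(\theta).$ On the other hand,
$$F_k\, =\, \{L\le S_k\le U\}\qquad\mbox{with}\qquad L\, =\, \max_{j\;{\rm odd}} S_j\quad\mbox{and}\quad U\, =\, \min_{j\;{\rm even}} S_j.$$
Recall that the $S_j$ are a.s. distinct. If $L > U,$ no $F_k$ occurs. If $L < U,$ exactly two of them occur, for the odd index achieving $L$ and for the even index achieving $U.$ Thus
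\begin{equation}
\label{Alt}
\sum_{k=0}^n (-1)^k\, p_k(1/\theta)\, p_{n-k}(\theta)\, =\, \sum_{k=0}^n (-1)^k\, \pb[F_k]\, =\, 0
\end{equation}
for all $n\ge 1,$ which is \eqref{VD}. \qed

\subsection{Proof of Theorem C}
(a) We take a non-degenerate $\theta\in [-1,0)$ and prove the claim for both $\theta$ and $1/\theta.$ First, there is an odd $m$ such that $\pb[Z_m\ge 0] < 1.$ Suppose not, and let $c$ and $C$ be the essential infimum and supremum of $X.$ The case $m = 1$ gives $c\ge 0,$ and the essential infimum of $Z_{2l+1}$ is
$$(c+\theta C)(1 + \theta^2 + \cdots + \theta^{2l-2})\, +\, c\,\theta^{2l}\, \ge\, 0, \qquad l\ge 1.$$
This forces $c + \theta C\ge -c/l$ for all $l\ge 1,$ that is $c+\theta C\ge 0.$ By induction we then have $Z_n\in [0,C]$ a.s. for all $n,$ and $\theta$ is degenerate, a contradiction.

For such an $m,$ the variables $Z_{im} - \theta^m Z_{(i-1)m}$ with $1\le i\le l$ are independent copies of $Z_m.$ Since $\theta^m < 0,$ they are all non-negative on $\{T_\theta\ge lm\},$ and hence
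$$p_{lm}(\theta)\, \le\, \pb[Z_m\ge 0]^l, \qquad l\ge 1.$$
The same bound holds for $p_{lm}(1/\theta),$ because the chain with drift $1/\theta$ is distributed at time $m$ as $\theta^{1-m} Z_m,$ and $\theta^{1-m} > 0.$ As persistence probabilities are non-increasing in $n,$ both $\varphi_\theta$ and $\varphi_{1/\theta}$ are holomorphic on a disk $\{\vert z\vert < R\}$ with $R > 1.$ By \eqref{VD} they have no zero there, so their logarithms are holomorphic on the same disk. Hence \eqref{Exp} holds for $\vert z\vert < R$ and the weights tend to zero exponentially fast.

\medskip

(b) One has $a_2(\theta) = 2p_2(\theta) - \rho^2$ by \eqref{Exp} and $\rho^2 = p_2(\theta) + p_2(1/\theta)$ by \eqref{Alt}. Therefore
$$a_2(\theta)\, =\, -a_2(1/\theta)\, =\, p_2(\theta) - p_2(1/\theta)\, =\, \pb\big[0\le \vert\theta\vert X_1\le X_2 < X_1/\vert\theta\vert\big].$$
This is positive, since the support of $X$ contains some $x > 0$ and the inequalities hold when $X_1$ and $X_2$ are close to $x.$

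\medskip

(c) On $\{T_\theta\ge n\}$ one has $X_j = Z_j - \theta Z_{j-1}\ge 0$ for all $j\le n,$ so that $p_n(\theta)\le \rho^n.$ Log-convexity would give the reverse inequality $p_n(\theta)\ge p_1(\theta)^n = \rho^n.$

\medskip

(d) We use the notation of Paragraph \ref{PfB}. The identities \eqref{Hankel} and \eqref{Step} remain true, and they only involve the density $f$ on $(0,\infty).$ Let $0\le x\le y$ and $0 < u\le v.$ This time the points $v-\theta x$ and $u-\theta y$ lie in $[u-\theta x, v-\theta y],$ so that $\Delta(x,y;u,v)\ge 0$ by log-convexity. Being convex and integrable, $f$ is non-increasing on $(0,\infty).$ Hence $g_1$ is non-increasing while $g_0$ is non-decreasing, and $D_0(x,y)\le 0.$ By \eqref{Step} we get $D_n(x,y)\le 0$ for all $n\ge 0,$ and \eqref{Hankel} concludes. \qed

\begin{Rem}
\label{Fix}
(a) If $\theta < -1$ and $1/\theta$ is degenerate, then $\varphi_\theta(z) = 1+z$ by \eqref{VD}, as noted in Remark 4 (a) of \cite{DS}. This happens for $\theta = -2$ and $X$ uniform on $[1,2].$ The drift $\theta$ is then non-degenerate, but $a_n(\theta) = (-1)^{n-1}$ does not tend to zero. This case must therefore be excluded from Theorem C (a).

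\medskip

(b) In \cite{DS}, the exponential decay is deduced from the inequality $p_{n+m}(\theta)\le p_n(\theta)\, p_m(\theta).$ We have avoided it because it can fail. For $\theta = -1$ and $X$ uniform on $[1,2],$ one has $p_2(\theta) = 1/2$ and $p_4(\theta) = \pb[Z_2\ge 0, Z_4\ge 0] = 3/8.$
\end{Rem}

\section{An explicit formula for the weights}

In this section we prove Theorem D. We run the reflected chain of \cite{BMR} on a circle, and then count cyclic arrangements as is usual for random walks - see \cite{Spitzer} and Chapter XII in \cite{Feller}.

Let $0 < \vert\theta\vert < 1$ and index $X_1,\ldots, X_n$ by $\ZZ/n\ZZ.$ By the contraction principle for the supremum norm, the system
\begin{equation}
\label{Circle}
R_k\, =\, \max(\theta R_{k-1} + X_k,\, 0), \qquad k\in\ZZ/n\ZZ,
\end{equation}
has a unique solution. Set $J = \{k,\; \theta R_{k-1} + X_k < 0\}.$ The linear system $Y_k = \theta Y_{k-1} + X_k$ also has a unique solution, namely
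$$Y_k\, =\, \frac{X_k + \theta X_{k-1} + \cdots + \theta^{n-1} X_{k-n+1}}{1-\theta^n}\cdot$$
If $J$ is empty then $Y = R\ge 0,$ and if $Y\ge 0$ then $Y$ solves \eqref{Circle} and $J$ is empty. We thus have to show that $a_n(\theta) = \pb[J = \emptyset].$

A set $I\subset\ZZ/n\ZZ$ with $s\ge 1$ elements cuts the circle into arcs of lengths $l_1,\ldots, l_s,$ each ending at a point of $I.$ One has $J = I$ if and only if, on every arc, the chain started from zero and driven by the innovations of that arc first becomes negative at its last step. Indeed, the condition is necessary because $R$ vanishes on $J.$ It is sufficient because gluing these paths, with their last values replaced by zero, produces a solution to \eqref{Circle}. By independence,
$$\pb[J = I]\, =\, q_{l_1-1}(\theta)\cdots q_{l_s-1}(\theta).$$
Choosing $I$ with one of its $s$ points marked amounts to choosing a point of the circle and a composition $n = l_1 + \cdots + l_s.$ Writing $[z^n]$ for the coefficient of $z^n,$ we deduce
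$$\pb[J\neq\emptyset]\, =\, \sum_{s\ge 1} \frac{n}{s}\, [z^n]\big(z\psi_\theta(z)\big)^s\, =\, -n\,[z^n]\log\big(1 - z\psi_\theta(z)\big)\, =\, 1 - a_n(\theta),$$
where the last equality comes from \eqref{Link} and \eqref{Exp}. This proves the formula.

Suppose finally that the law of $X$ is atomless. Then $Z_j\neq 0$ a.s. for every $j\ge 1$ and every drift, so that $p_n(\theta)$ is continuous in $\theta$ by dominated convergence. The same is true of $a_n(\theta),$ which is a polynomial in $p_1(\theta),\ldots, p_n(\theta).$ Hence $a_n(\theta)\ge 0$ for all $\theta\in [-1,0).$ If such a drift is not degenerate, Theorem C (a) gives
$$\frac{\varphi_\theta(z)}{\varphi_\theta(1)}\, =\, \exp\Big[\sum_{n\ge 1} \frac{a_n(\theta)}{n}\,(z^n - 1)\Big],$$
which is the generating function of a compound Poisson distribution. \qed

\begin{thebibliography}{99}

\bibitem{ABKS}
G.~Alsmeyer, A.~Bostan, K.~Raschel and T.~Simon. Persistence for a class of order-one autoregressive processes and Mallows-Riordan polynomials. {\em Adv. Appl. Math.} {\bf 150}, 102555, 2023. arXiv:2112.03016.

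\bibitem{AS}
S.~Asmussen and K.~Sigman. Monotone stochastic recursions and their duals. {\em Probab. Engrg. Inform. Sci.} {\bf 10}, 1-20, 1996.

\bibitem{ASS}
D.~Assaf, M.~Shaked and J.~G.~Shanthikumar. First-passage times with ${\rm PF}_r$ densities. {\em J. Appl. Probab.} {\bf 22}, 185-196, 1985.

\bibitem{AMZ}
F.~Aurzada, S.~Mukherjee and O.~Zeitouni. Persistence exponents in Markov chains. {\em Ann. Inst. H. Poincar\'e Probab. Stat.} {\bf 57}, 1411-1441, 2021.

\bibitem{BMR}
O.~Boxma, M.~Mandjes and J.~Reed. On a class of reflected AR(1) processes. {\em J. Appl. Probab.} {\bf 53}, 818-832, 2016.

\bibitem{DDG}
A.~Dembo, J.~Ding and F.~Gao. Persistence of iterated partial sums. {\em Ann. Inst. H. Poincar\'e Probab. Stat.} {\bf 49}, 873-884, 2013.

\bibitem{DS}
T.~Donnart and T.~Simon. Persistence probabilities of autoregressive chains with continuous innovations. arXiv preprint, April 2026.

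\bibitem{Feller}
W.~Feller. {\em An introduction to probability theory and its applications. Vol. II.} Second edition. Wiley, New York, 1971.

\bibitem{HKW}
G.~Hinrichs, M.~Kolb and V.~Wachtel. Persistence of one-dimensional AR(1)-sequences. {\em J. Theoret. Probab.} {\bf 33}, 65-102, 2020.

\bibitem{Karlin}
S.~Karlin. Total positivity, absorption probabilities and applications. {\em Trans. Amer. Math. Soc.} {\bf 111}, 33-107, 1964.

\bibitem{MS}
J.~R.~G.~Mendon\c{c}a and B.~Smii. Near-unit-root persistence of symmetric and asymmetric stable autoregressive sequences. arXiv:2608.17927, 2026.

\bibitem{Shan}
J.~G.~Shanthikumar. DFR property of first-passage times and its preservation under geometric compounding. {\em Ann. Probab.} {\bf 16}, 397-406, 1988.

\bibitem{SA}
E.~Sparre Andersen. On the fluctuations of sums of random variables. {\em Math. Scand.} {\bf 1}, 263-285, 1953.

\bibitem{Spitzer}
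F.~Spitzer. A combinatorial lemma and its application to probability theory. {\em Trans. Amer. Math. Soc.} {\bf 82}, 323-339, 1956.

\end{thebibliography}

\end{document}
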